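\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mldmj}{\operatorname{mld}_{\mathrm{MJ}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Finite determination for surfaces]
{A short proof of finite determination\\
for Mather--Jacobian minimal log discrepancies\\
of surfaces, and of its applications}
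\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii conjectured that the Mather--Jacobian minimal log discrepancy of a
singularity is computed by a jet scheme whose order is bounded in terms of the
dimension. For surfaces this is a theorem of Ishii in characteristic different
from $2$, and of Shibata in general. We give a short proof that treats all
characteristics at once and uses no resolution of singularities and no
classification theorem. It yields the optimal bounds for the order of the jets
and for the discrepancy of a computing divisor. We also give a direct proof of
Ishii's theorem that the conjecture implies lower semi-continuity, openness and
stability under deformation.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $k$ be an algebraically closed field of any characteristic. In
characteristic $0$, the basic properties of discrepancies are usually read off
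from a resolution. For Mather--Jacobian (MJ) discrepancies, jet schemes offer a
substitute in every characteristic. If $x$ is a closed point of a
$d$-dimensional variety $X$ and $X_m(x)$ is the scheme of $m$-jets centered at
$x$, then by \cite{IR}
\[
\mldmj(x;X)=\inf_{m\ge0}s_m(X,x),\qquad s_m(X,x):=(m+1)d-\dim X_m(x).
\]
This number also equals $\mld(x;A,I_X^c)$ for any closed immersion $X\subset A$
of codimension $c$ into a non-singular variety. As in \cite{I1}, these formulas
serve as the definition when $X$ is only a scheme of dimension $d$ at $x$.

We say that $s_m(X,x)$ \emph{computes} $\mldmj(x;X)$ if it equals
$\mldmj(x;X)$ or is negative. In the latter case $\mldmj(x;X)=-\infty$. We use
the same word for a prime divisor $E$ over $A$ with center $x$, referring to the
number $a(E;A,I_X^c)=k_E+1-c\val_E(I_X)$. We write $b(E)$ for the number of
successive blow-ups of the center of $E$ needed to make that center a divisor.

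\begin{conj}[$C_d$, Ishii \cite{I1}]
There is an integer $N_d$ such that, at each closed point $x$ of each
$d$-dimensional variety $X$, some $s_m(X,x)$ with $m\le N_d$ computes
$\mldmj(x;X)$.
\end{conj}

This is closely related to a conjecture of Musta\c{t}\u{a} and Nakamura
\cite{MN}. The paper \cite{I1} has two principal theorems, one on the
consequences of the conjecture and one proving it for surfaces. We reprove both.

\begin{thm}\label{appl}
Assume $C_d$. Let $\rho:\XX\to T$ be a morphism of schemes of finite type over
$k$ whose fibers $\XX_t$ over closed points are $d$-dimensional varieties.
\begin{enumerate}
\item The function $x\mapsto\mldmj(x;\XX_{\rho(x)})$ on the closed points of
$\XX$ is lower semi-continuous.
\item There is an open set $U\subset\XX$ which meets each $\XX_t$ exactly in the
MJ-log canonical locus of $\XX_t$. The same holds for the MJ-canonical locus.
\end{enumerate}
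\end{thm}

Taking for $T$ a point or a smooth curve, we get the statements (PMJ1)--(PMJ3)
of \cite[Theorem 1.3]{I1}. For characteristic $0$, see also \cite{EI}.

\begin{thm}\label{surface}
Conjecture $C_2$ holds in every characteristic. More precisely, let $X$ be a
scheme of finite type over $k$, of dimension $2$ at a closed point $x$, and
embed it around $x$ in a non-singular variety $A$.
\begin{enumerate}
\item Some $s_m(X,x)$ with $m\le41$ computes $\mldmj(x;X)$.
\item If $\dim A=\emb(X,x)$, then $\mldmj(x;X)$ is computed by a prime divisor
$E$ over $A$ with $b(E)\le39$, and with $k_E\le40$ if $\dim A\le4$.
\item For an arbitrary embedding with $\dim A\le4$, it is computed by a prime
divisor $E$ over $A$ with $k_E\le82$.
\end{enumerate}
The numbers $41$, $40$ and $82$ are optimal.
\end{thm}

In characteristic different from $2$, Ishii obtained $m\le41$, $b(E)\le39$ and
$k_E\le58$ \cite[Theorem 1.12]{I1}. Shibata \cite{Sh} proved the conjecture, with
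$k_E\le58$, in all characteristics. The bound $58$ must be read as a statement
about minimal embeddings, which is how it is proved in \cite{I1} and stated in
\cite{Sh}. It fails for other embeddings, by Example \ref{sharp}.

Ishii's proof compares jet schemes of different orders for singularities of
maximal type. It then divides the double points into eight classes, treated by
Newton non-degeneracy, explicit log resolutions and classification results from
\cite{IR}. Shibata's proof works with initial forms. It treats characteristic
$2$ separately, and uses Ishii's results on maximal type, Fedder's criterion,
and the lists of rational double points, simple elliptic singularities and
semi-log canonical hypersurfaces.

We replace these ingredients by one observation, Proposition \ref{key}. In each
of the difficult cases, a weighted blow-up has an exceptional divisor of log
discrepancy $0$, and the transform of $I_X$ defines a curve on that divisor. If
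the curve is at worst nodal, the singularity is MJ-log canonical. Otherwise the
weights of a cusp give a divisor of negative log discrepancy. We never need to
know which curve occurs, or whether $X$ is normal or a complete intersection.
What remains is a table of five polynomials, all handled by one inequality. The
only results on discrepancies that we quote are the general formulas of
Theorem \ref{jets}.

Several tools are borrowed. The semi-continuity argument with constant jets goes
back to Musta\c{t}\u{a} \cite{Mu}. Lemma \ref{initial} is essentially
\cite[Proposition 3.3]{Sh}, and Lemma \ref{newton} is a form of the well-known
Newton polyhedron bound. The sorting of double points by their quadratic and
cubic parts is classical, and is also followed in \cite{IR,Sh}. The weights
$(2,1,1)$ and $(3,2,1)$ are those attached to elliptic Gorenstein double points
in \cite{Re}. Restriction to the exceptional divisor of a weighted blow-up is
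used in \cite{Ka}, and pairs of weighted blow-ups in \cite{I2}.

Section 2 collects the preliminaries, and Section 3 proves Theorem \ref{appl}.
Section 4 contains the key proposition, and Section 5 proves Theorem
\ref{surface}. The same lemmas give the theorems of \cite{I1} on non-degenerate
hypersurfaces and on curves in a few lines. We include these as Theorems
\ref{nondeg} and \ref{curve}, although we do not use them.

\section{Preliminaries on jet schemes and initial forms}
\noindent
A variety is a reduced, equidimensional, connected scheme of finite type over
$k$. Let $A$ be a non-singular variety of dimension $n$, let $\fa\ne0$ be an
ideal sheaf with zero scheme $Z$, and let $c\ge1$ be an integer. For a point
$\eta\in Z$, not necessarily closed, $\mld(\eta;A,\fa^c)$ is the infimum of
\[
a(E;A,\fa^c)=k_E+1-c\val_E(\fa)
\]
over the prime divisors $E$ with center $\cl\eta$. A negative minimal log
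discrepancy is always read as $-\infty$. Put
\[
s_m(\eta)=(m+1)(n-c)-\dim\overline{Z_m(\eta)},
\]
where $Z_m(\eta)$ is the fiber of $\pi_m:Z_m\to Z$ over $\eta$. When $Z=X$ has
codimension $c$, this is the intrinsic number $s_m(X,\eta)$.

\begin{thm}[{\cite[3.13, 3.16, 3.18, 3.23]{IR}; see also \cite{ELM,Zh}}]\label{jets}
For every $q\ge1$,
\begin{equation}\label{contact}
s_{q-1}(\eta)=\min\bigl\{\,j(k_E+1)-cq \bigm| E\text{ has center }\cl\eta,\
j\in\ZZ_{>0},\ j\val_E(\fa)\ge q\,\bigr\},
\end{equation}
and $\mld(\eta;A,\fa^c)=\inf_m s_m(\eta)$. If $Z=X$ is a variety of codimension
$c$, this number is $\mldmj(\eta;X)$.
\end{thm}

Formula \eqref{contact} says that the components of a contact locus are maximal
divisorial sets, and that the set belonging to $j\val_E$ has codimension
$j(k_E+1)$.

For a morphism $\rho:\XX\to T$ of schemes of finite type over $k$, let
$\pi_m:(\XX/T)_m\to\XX$ be the relative jet scheme, whose fiber over a closed
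point $t\in T$ is $(\XX_t)_m$. Let $\sigma$ be the section of constant jets.
Suppose that $Y\subset\XX_t$ is closed and $C$ is an irreducible component of
$\pi_m^{-1}(Y)$. Multiplying the parameter of the jets by $\lambda\in k^*$
preserves $C$. Letting $\lambda$ tend to $0$ gives
\begin{equation}\label{cone}
\sigma\bigl(\overline{\pi_m(C)}\bigr)\subset C .
\end{equation}
We combine this with Chevalley's theorem \cite[13.1.3]{EGA}: the local dimension
of the fibers of a morphism of finite type is upper semi-continuous on the source.

\begin{lem}\label{semi}
\begin{enumerate}
\item The function $x\mapsto\dim\pi_m^{-1}(x)$ on the closed points of $\XX$ is
upper semi-continuous.
\item For $\eta\in Z$ and a closed point $y\in\cl\eta$, we have
$s_m(y)\le s_m(\eta)+\dim\cl\eta$. For fixed $m$, equality holds for general $y$.
\item If $\mld(y;A,\fa^c)\ge0$ for such a point $y$, then
$\mld(\eta;A,\fa^c)\ge0$.
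\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cone}, the dimension of $\pi_m^{-1}(x)$ is its local dimension at
$\sigma(x)$, so Chevalley's theorem gives (1). The equality in (2) is the formula
for the dimension of a general fiber, and the inequality then follows from (1).
In (3), the numbers $s_m(\eta)$ are bounded below by (2), so
$\mld(\eta;A,\fa^c)\ne-\infty$.
\end{proof}

Fix a closed point $0\in A$, with maximal ideal $\fm\subset\OO_{A,0}$.
\emph{Coordinates} are a regular system of parameters $x_1,\dots,x_n$. A
\emph{weight} is a vector $w\in\ZZ_{>0}^n$, and $|w|=\sum w_i$. For
$f\in\OO_{A,0}$, let $w(f)$ be the least weight of a monomial in the expansion of
$f$, and let $\ini_wf$ be the sum of the terms of that weight. Put
$w(\fa)=\min_{f\in\fa}w(f)$. If $w$ is primitive, the weighted blow-up gives a
prime divisor $E_w$ with $\val_{E_w}(f)=w(f)$ and $k_{E_w}+1=|w|$.

\begin{lem}\label{initial}
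For non-zero $f_1,\dots,f_r\in\fa\subset\fm$ and any weight $w$,
\[
\mld(0;A,\fa)\ \ge\ \mld\bigl(0;\Aff^n,(\ini_wf_1,\dots,\ini_wf_r)\bigr).
\]
\end{lem}

\begin{proof}
We may assume $\fa=(f_1,\dots,f_r)$. Fix $m$. Replacing the $f_i$ by sufficiently
long Taylor polynomials on $\Aff^n$ changes neither the initial forms nor the
$m$-jets at $0$. The polynomials $t^{-w(f_i)}f_i(t^{w_1}x_1,\dots,t^{w_n}x_n)$
define a family over the $t$-line. Its fibers over $t\neq0$ are isomorphic to
$Z$, and its fiber over $t=0$ is defined by the initial forms. By Lemma
\ref{semi}(1), $s_m(0)$ for the special fiber is at most $s_m(0)$ for $Z$. Now
apply Theorem \ref{jets}.
\end{proof}

\begin{lem}\label{newton}
Let $E$ be a prime divisor with center $0$, and put $\omega=(\val_E(x_i))_i$.
\begin{enumerate}
\item We have $k_E+1\ge|\omega|$.
\item Let $0\ne f\in\OO_{A,0}$ and $g=\ini_\omega f$. If
$g,\partial_1g,\dots,\partial_ng$ have no common zero in $(k^*)^n$, then
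$a(E;A,f)\ge|\omega|-\omega(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\val_E$ and let $\varpi$ be a uniformizer. A non-zero rational function is
a unit times a power of $\varpi$. Hence any form
$\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_n}{h_n}$ has at most a simple pole
along $E$. For $(h_1,\dots,h_n)=(x_1,\dots,x_n)$ its order is $k_E-|\omega|$,
which proves (1). Replacing $x_i$ by $f$ multiplies this form by
$x_i\partial_if/f$. Therefore
\[
k_E+1-v(f)\ \ge\ |\omega|-v(h)\qquad\text{for }
h=f,\ x_1\partial_1f,\ \dots,\ x_n\partial_nf .
\]
Let $\xi_i\in k(E)^*$ be the residue of $x_i/\varpi^{\omega_i}$. The functions
$h/\varpi^{\omega(f)}$ have residues $g(\xi)$ and $\xi_i\,\partial_ig(\xi)$. By
the Nullstellensatz one of these is non-zero, so $v(h)=\omega(f)$ for some $h$.
\end{proof}

The hypothesis of (2) holds for every $E$ if $f$ is a polynomial whose exponent
vectors are affinely independent in $k^n$. Indeed, each monomial of $g$ is then a
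$k$-linear combination of $g$ and the $x_i\partial_ig$.

\section{Consequences of the conjecture}
\noindent
Recall that a variety $X$ is MJ-log canonical ($\epsilon=0$), or MJ-canonical
($\epsilon=1$), at a point $\xi$ if every exceptional prime divisor whose center
contains $\xi$ has MJ-log discrepancy at least $\epsilon$. A divisor with center
in $\Sing X$ is exceptional, and any other divisor has MJ-log discrepancy at
least $1$. By Theorem \ref{jets}, the condition therefore means that the
following holds for all $m$:
\begin{equation}\tag{$*_m$}
s_m(X,\eta)\ge\epsilon\quad\text{for every $\eta\in\Sing X$ with $\xi\in\cl\eta$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{appl}]
By $C_d$, for a closed point $y$ of a fiber $X=\XX_t$ and an integer $\delta\ge0$,
\begin{equation}\label{finite}
s_m(X,y)\ge\delta\ \text{ for all } m\le N_d\quad\Longrightarrow\quad
s_m(X,y)\ge\delta\ \text{ for all } m .
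\end{equation}
So the set where $\mldmj\ge\delta$ is a finite intersection of sets which are
open by Lemma \ref{semi}(1). This proves (1).

For (2), we first show that each $(*_m)$ is an open condition. Let $S\subset\XX$
be the closed set where $\Omega_{\XX/T}$ needs more than $d$ generators, so that
$S\cap\XX_t=\Sing\XX_t$. By \eqref{cone}, a component $C$ of
$\pi_m^{-1}(\Sing\XX_t)$ contains $\sigma(\xi)$ exactly when
$\xi\in\overline{\pi_m(C)}$. Hence $(*_m)$ fails for $(\XX_t,\xi)$ exactly when
$\xi\in S$ and the fiber of $\pi_m^{-1}(S)\to T$ has dimension greater than
$(m+1)d-\epsilon$ at $\sigma(\xi)$. By Chevalley's theorem this defines a closed
subset of $\XX$.

It remains to see that the conditions with $m\le N_d$ imply the others. Suppose
$s_m(X,\eta)\ge\epsilon$ for $m\le N_d$, and fix $l>N_d$. By Lemma \ref{semi}(2)
there is a closed point $y\in\cl\eta$ with $s_m(X,y)=s_m(X,\eta)+\dim\cl\eta$ for
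all $m\le l$. Applying \eqref{finite} with $\delta=\epsilon+\dim\cl\eta$, we
obtain $s_l(X,\eta)\ge\epsilon$.
\end{proof}

\section{Two affirmative cases}

\noindent{\bf Non-degenerate hypersurfaces.}
A polynomial is \emph{non-degenerate} if, for each face of its Newton polyhedron,
the partial derivatives of the sum of the terms on that face have no common zero
in the torus. The use of Maclagan's theorem below follows \cite{MN}, as suggested
in \cite[Remark 5.8]{I1}.

\begin{thm}\label{nondeg}
Conjecture $C_d$ holds at the origin for hypersurfaces in $\Aff^{d+1}$ defined by
non-degenerate polynomials $f$.
\end{thm}

\begin{proof}
Let $\delta=\max\{\mld(0;\Aff^{d+1},f),-1\}\in\{-1,\dots,d\}$. For a weight $w$,
let $\fa_w$ be generated by the monomials of weight at least $|w|-\delta$. Lemma
\ref{newton}, applied to a computing divisor, shows that $f$ lies in some
$\fa_w$. So $f$ lies in a maximal member of the family $\{\fa_w\}_w$. There are
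finitely many maximal members, because a set of pairwise incomparable monomial
ideals is finite \cite{Ma}. Thus $w$ can be taken from a finite set depending
only on $d$ and $\delta$. By \eqref{contact}, $s_{|w|-\delta-1}(0)\le\delta$.
\end{proof}

\medskip
\noindent{\bf Singularities of weighted maximal type.}
We begin with the alternative between cusps and nodes, stated for an arbitrary
ideal.

\begin{lem}\label{node}
Let $(R,\fm)$ be the local ring at a closed point of a non-singular variety of
dimension $c+1\ge2$, and let $\fa\subset\fm$ be an ideal. There are coordinates
$y_1,\dots,y_{c+1}$ and a primitive weight $w'$ for which one of the following
holds.
\begin{enumerate}
\item[(a)] $|w'|=6c-1$ and $w'(\fa)\ge6$.
\item[(b)] Among the $w'$-initial forms of elements of $\fa$ there are monomials
of weight less than $6$ which generate an ideal $M$ such that
\[
c\cdot v(M)\le v(y_1\cdots y_{c+1})
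\]
for every divisorial valuation $v$ that is positive on the $y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the embedding dimension of $R/\fa$. Choose coordinates with
\[
(y_{r+1},\dots,y_{c+1})\subset\fa\subset(y_{r+1},\dots,y_{c+1})+\fm^2 .
\]
If $r\le1$, then (b) holds with $w'=(1,\dots,1)$ and $M=(y_2,\dots,y_{c+1})$.
If $r\ge3$, then (a) holds with $w'=(3,3,5,6,\dots,6)$.

Let $r=2$, and let $V$ be the space of quadratic parts of the elements of $\fa$
modulo $(y_3,\dots,y_{c+1})$. Either $V$ lies in the span of one square, or it
contains a non-square, or it contains two independent squares. After a linear
change of $y_1,y_2$ we have, respectively,
\[
V\subset k\,y_1^2,\qquad y_1y_2\in V,\qquad\text{or}\qquad y_1^2,\,y_2^2\in V.
\]
In the first case (a) holds with $w'=(3,2,6,\dots,6)$. In the other two, (b)
holds with $w'=(1,1,3,\dots,3)$, where $M$ is generated by $y_3,\dots,y_{c+1}$
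and the displayed monomials. Indeed, $v(M)\le v(y_1y_2)$, and $v(M)\le v(y_i)$
for $i\ge3$.
\end{proof}

\begin{prop}\label{key}
Let $\dim A=c+2$ with $c\ge1$, and let $I\subset\OO_{A,0}$ be a non-zero ideal.
Fix coordinates and a weight $w$, and put $e=w(I)$. Assume that $|w|=ce$ and that
one of the following holds:
\begin{enumerate}
\item[(i)] $w=(1,\dots,1)$;
\item[(ii)] $w=(2,1,1)$, and some $f\in I$ has $(\ini_wf)(x_1,0,0)=x_1^2$;
\item[(iii)] $w=(3,2,1)$, and some $f\in I$ has $(\ini_wf)(x_1,x_2,0)=x_1^2+x_2^3$.
\end{enumerate}
Then either $\mld(0;A,I^c)=a(E_w;A,I^c)=0$, or there is a prime divisor $F$ with
center $0$ such that
\[
k_F+1=6c(e+1)-1,\qquad \val_F(I)\ge6(e+1).
\]
\end{prop}

\begin{proof}
Shrink $A$ so that it is affine, the coordinates define an \'etale map
$A\to\Aff^{c+2}$, and $0$ is the only point over the origin. Each coordinate
$u=x_l$ of weight $1$ gives a chart $B\to A$ of the weighted blow-up, obtained by
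adjoining the functions $x_i/u^{w_i}$. The chart $B$ is non-singular, its fiber
over $0$ is $D=\{u=0\}\simeq\Aff^{c+1}$, and $K_{B/A}=(ce-1)D$. Along $D$ we can
write $I\OO_B=u^eJ$ with $J\subset\OO_B$. For a prime divisor $E$ with center in
$D$, we then have
\begin{equation}\label{crepant}
a(E;A,I^c)=a(E;B,uJ^c).
\end{equation}
At each closed point $p\in D$ where $J$ vanishes, apply Lemma \ref{node} to
$J\OO_{D,p}$. Lift the $y_i$ to $B$, and give the coordinates
$(u,y_1,\dots,y_{c+1})$ the weight $(6,w')$.

\smallskip
{\bf Case 1.} Alternative (a) occurs at some point $p$ of some chart.

Let $F$ be the divisor of the weight $(6,w')$ at $p$. Then $\val_F(u)=6$ and
$\val_F(J)\ge6$, so $\val_F(I)\ge6e+6$. Its log discrepancy over $A$ is
\[
k_F+1=(6+|w'|)+6(ce-1)=6c(e+1)-1 .
\]

{\bf Case 2.} Alternative (b) occurs at all these points.

Let $p\in D$ be a closed point, and put $M=(1)$ if $J$ does not vanish at $p$.
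The generators of $M$ have weight less than that of $u$, so they are initial
forms of elements of $J$. Lemmas \ref{initial} and \ref{newton}(1) give
\[
\mld(p;B,uJ^c)\ge\mld(0;\Aff^{c+2},uM^c)\ge0 .
\]
By Lemma \ref{semi}(3) and \eqref{crepant}, we get $a(E;A,I^c)\ge0$ whenever $E$
has a center in $D$ on one of the charts.

Now let $E$ be any other prime divisor with center $0$. Put
$\omega=(\val_E(x_i))_i$ and $\lambda=\min_i\omega_i/w_i$. This minimum is not
attained at a coordinate of weight $1$, since $E$ would then have a center on the
corresponding chart. So we are in (ii) or (iii), and $c=1$. A monomial of $f$ has
$\omega$-weight greater than $e\lambda$ if its $w$-weight exceeds $e$, or if it
involves a coordinate of weight $1$. Hence $\ini_\omega f$ is $x_1^2$, $x_2^3$ or
$x_1^2+x_2^3$, and $\omega(f)=e\lambda\le|\omega|$. Lemma \ref{newton}(2) applies
in every characteristic and gives $a(E;A,I)\ge a(E;A,f)\ge0$.

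Thus $\mld(0;A,I^c)\ge0$, while $a(E_w;A,I^c)=|w|-ce=0$.
\end{proof}

\section{Curves and surfaces}
\noindent
In this section $0$ denotes the given closed point of $X$, $I$ is the ideal of
$X$ in $\OO_{A,0}$, and $E_1$ is the exceptional divisor of the blow-up of $A$ at
$0$. Call a pair $(E,q)$ \emph{good} if $E$ has center $0$, $1\le q\le\val_E(I)$,
and $k_E+1-cq$ is negative or equal to $\mldmj(0;X)$. Both $a(E;A,I^c)$ and, by
\eqref{contact}, $s_{q-1}(X,0)$ are at most $k_E+1-cq$. So for a good pair, both
$E$ and $s_{q-1}(X,0)$ compute $\mldmj(0;X)$. If $X$ is non-singular at $0$, then
$E_1$ and every $s_m(X,0)$ compute it, in any embedding. We may therefore assume
that $0$ is a singular point.

\begin{thm}\label{curve}
Conjecture $C_1$ holds with $N_1=5$. In a minimal embedding $X\subset A$ there is
a computing divisor $E$ with $b(E)\le3$, and with $k_E\le4$ if $\dim A\le2$.
\end{thm}

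\begin{proof}
We have $I\subset\fm^2$. If $\dim A\ge3$, then $(E_1,2)$ is good. If $\dim A=2$,
apply Lemma \ref{node} to $I$. In case (a) the pair $(E_{(3,2)},6)$ is good, and
$E_{(3,2)}$ is reached by three blow-ups. In case (b), Lemmas \ref{initial} and
\ref{newton}(1) give $\mld(0;A,I)\ge0$, so $(E_1,2)$ is good.
\end{proof}

\begin{exmp}\label{table}
Each polynomial $g$ in the following table has $\mld(0;\Aff^3,g)\ge1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
g&\text{coefficients}&\tau\\ \hline
xy&1&0\\
x^2+y^2z&\frac12,\ \frac12&\frac12\\
x^2+y^3+xz^2&\frac13,\ \frac13,\ \frac13&\frac23\\
x^2+y^3+yz^3&\frac12,\ \frac14,\ \frac14&\frac34\\
x^2+y^3+z^5&\frac12,\ \frac13,\ \frac16&\frac56
\end{array}
\]
In each row the exponent vectors are affinely independent in every
characteristic. This is clear in the first two rows. In the last three, the
$2\times2$ minors of their differences are, up to sign, the coprime triples
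$(3,4,6)$, $(4,6,9)$ and $(6,10,15)$. The convex combination of the exponent
vectors with the listed coefficients is $(1,1,\tau)$. So for every $E$ with
center $0$, Lemma \ref{newton}(2) shows that the integer $a(E;\Aff^3,g)$ satisfies
\[
a(E;\Aff^3,g)\ge|\omega|-\omega(g)\ge(1-\tau)\,\omega_3>0 .
\]
\end{exmp}

\begin{proof}[Proof of Theorem \ref{surface}]
First take a minimal embedding. Put $n=\dim A\ge3$ and $c=n-2$, and let $r\ge2$
be the order of $I$. We claim that either $(E_1,q)$ is good for some $q\le4$, or
Proposition \ref{key} applies.

\smallskip
{\bf Case 1.} $cr>n$. This includes all cases with $n\ge5$.

For $q=\min\{r,4\}$ we have $n-cq<0$, so $(E_1,q)$ is good.

\smallskip
{\bf Case 2.} $cr=n$, that is, $(n,r)=(4,2)$ or $(3,3)$.

Proposition \ref{key}(i) applies, with $e=r$.

\smallskip
{\bf Case 3.} $cr<n$, that is, $(n,r)=(3,2)$.

Here $a(E_1;A,I)=1$. If an element of $I$ has an initial form listed in Example
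\ref{table}, then $\mld(0;A,I)=1$ by Lemma \ref{initial}, and $(E_1,2)$ is good.
So it suffices to find such an initial form, or to verify (ii) or (iii) of
Proposition \ref{key}.

Suppose that the quadratic part of some $f\in I$ is not a square. It then defines
a reduced conic, which has a smooth point. In suitable coordinates $x,y,z$ it is
therefore $xy+Q(x,z)$, and $\ini_{(3,2,3)}f=xy$. From now on we assume that all
quadratic parts are squares.

Since $I$ has height one and $\OO_{A,0}$ is factorial, $I=hI'$ for some
$h\in\fm$ and some ideal $I'$. If $I'\subset\fm$, then $h$ has order one, and we
take $x=h$. The quadratic parts are then multiples of $x^2$, not all zero. So
$I\subset(x^2)+x\fm^2$, and (ii) holds with $e=4$.

We are left with $I=(f)$, where $f$ has quadratic part $x^2$. Let $P(y,z)$ be the
cubic part of $f(0,y,z)$. It is zero, or has a simple linear factor, or is a
non-zero cube.

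\smallskip
(3-1) If $P=0$, then (ii) holds with $e=4$.

\smallskip
(3-2) If $P$ has a simple factor, a linear change of $y,z$ gives
$P=y^2z+\alpha yz^2+\beta z^3$. Then $\ini_{(5,3,4)}f=x^2+y^2z$.

\smallskip
(3-3) Otherwise we may assume $P=y^3$. The only monomials of $(3,2,1)$-weight
less than $6$ that can occur in $f$ are
\[
z^4,\quad xz^2,\quad yz^3,\quad z^5 .
\]
We remove $z^4$ by a substitution $x\mapsto x+\gamma z^2$, where $\gamma$ is a
root of a monic quadratic polynomial. This changes neither the quadratic part nor
$P$. If none of the other three monomials occurs, then (iii) holds with $e=6$.

Otherwise take the first of $xz^2$, $yz^3$, $z^5$ that occurs, and rescale $z$ to
make its coefficient $1$. Put $\theta=\frac32$, $\frac43$, $\frac65$,
respectively. With respect to $(3,2,\theta)$, this monomial has weight $6$ and
the later ones have larger weight. Since $\theta>1$, all remaining monomials of
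$f$ except $x^2$ and $y^3$ also have weight greater than $6$. So the initial form
of $f$ for an integral multiple of $(3,2,\theta)$ is one of the last three rows
of the table. This proves the claim.

\smallskip
We now read off the bounds. Proposition \ref{key} gives either the good pair
$(E_w,e)$, with $k_{E_w}+1=ce\le6$, or a good pair $(F,q)$ with $q=6(e+1)$ and
$k_F+1-cq=-1$:
\[
\begin{array}{c|cccc}
w&(1,1,1,1)&(1,1,1)&(2,1,1)&(3,2,1)\\ \hline
(c,e)&(2,2)&(1,3)&(1,4)&(1,6)\\
q&18&24&30&42\\
k_F&34&22&28&40
\end{array}
\]
Thus there is always a good pair $(E,q)$ with $q\le42$, which proves (1).

If $n\ge5$, then $E=E_1$ and $b(E)=1$. If $n\le4$, then $k_E\le40$. In the
sequence of blow-ups leading to $E$, each model is non-singular at the generic
point of the center of $E$. The first blow-up contributes at least $n-1\ge2$ to
$k_E$, and each later one contributes at least $1$. Hence $b(E)\le k_E-1\le39$.
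This proves (2).

For (3), keep this $q$ and consider any embedding of codimension $c'\le2$, with
ideal $I_X$. By \eqref{contact} there are $E'$ and $j\ge1$ with
$j\val_{E'}(I_X)\ge q$ and $j(k_{E'}+1)=s_{q-1}(X,0)+c'q$. Then
\[
j\bigl(k_{E'}+1-c'\val_{E'}(I_X)\bigr)\le s_{q-1}(X,0),
\]
so $E'$ computes $\mldmj(0;X)$. Either $s_{q-1}(X,0)\le-1$ and $q\le42$, or
$s_{q-1}(X,0)\le1$ and $q\le6$. In both cases $k_{E'}+1\le83$. The next example
shows optimality.
\end{proof}

\begin{exmp}\label{sharp}
Let $X\subset\Aff^3$ be defined by $f=x^2+y^3+z^7$. The weight $(21,14,6)$ shows
that $\mldmj(0;X)=-\infty$. The exponent vectors are affinely independent in
every characteristic, as $6,14,21$ are coprime. Every weight satisfies
$|\omega|\ge(\frac12+\frac13+\frac17)\,\omega(f)=\frac{41}{42}\,\omega(f)$. So
for every $E$ with center $0$, Lemma \ref{newton} gives
\[
\val_E(f)\le k_E+1+\tfrac1{41}|\omega|\le\tfrac{42}{41}(k_E+1).
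\]
By \eqref{contact}, $s_{q-1}(X,0)\ge-q/42$ for all $q$. In particular the integer
$s_m(X,0)$ is non-negative for $m\le40$.

Now embed $X$ with codimension $c$ in any non-singular variety. Let $E$ be a
computing divisor and put $q=\val_E(I_X)$. Then
\[
-1\ge k_E+1-cq\ge s_{q-1}(X,0)\ge-q/42 .
\]
Hence $q\ge42$ and $k_E+1\ge(c-\frac1{42})q\ge42c-1$. This gives $k_E\ge40$ for
$c=1$, and $k_E\ge82$ for $c=2$.
\end{exmp}

\end{document}
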